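\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amsthm}

\let\epsilon=\varepsilon
\def\tmix{t_{\mathrm{mix}}}
\def\sg{\operatorname{sg}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{Slow Mixing of Glauber Dynamics on Regular Trees
with a Unique Gibbs Measure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Weitz conjectured that if a spin system has a unique Gibbs measure on the
$b$-ary tree, then Glauber dynamics on the $n$-vertex complete $b$-ary tree
mixes in $O(n\log n)$ steps under any boundary condition for which it is
connected. We disprove this for every $b\geq2$. With a fixed boundary
condition the mixing time can be $2^{\Theta(n)}$, and with the free boundary
condition it can exceed $n^K$ for any prescribed~$K$. In both examples the
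influence of the boundary on the root decays exponentially, at any
prescribed rate.
\end{abstract}

\section{Introduction}

This paper disproves a conjecture of Weitz~\cite{Weitz} about Glauber
dynamics on regular trees. In the formulation recorded by Sly and
Zhang~\cite[Section~1.2]{SZ}, the conjecture concerns an arbitrary spin
system with finitely many spins on the $b$-ary tree. It asserts that the
mixing time is $O(n\log n)$ provided that the Gibbs measure is unique and
that the dynamics is connected under the given boundary condition.

We show that these hypotheses do not even imply polynomial mixing. For each
$b\geq2$ we construct a system and a boundary condition which satisfy both,
and for which the mixing time is $2^{\Theta(n)}$. The conjecture also fails
for the free boundary condition. There the mixing time is known to be
polynomial~\cite{BKMP}, and we show that uniqueness places no bound on the
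degree of the polynomial. In both examples the Gibbs distribution can be
taken to be uniform on the homomorphisms from the tree to a fixed finite
graph.

\section{Previous work}

Martinelli, Sinclair and Weitz~\cite{MSW1,MSW2} developed a general method
for deducing optimal mixing on trees from decay of correlations. Among other
things, they obtained $O(n\log n)$ mixing for proper colourings with at least
$b+3$ colours, whatever the boundary condition. Weitz~\cite{Weitz} verified
his conjecture for two-spin systems, and also treated the ferromagnetic
Potts model and colourings. These arguments pass through a block dynamics,
and they need the configurations in a block to be connected by single-site
moves.

The closest earlier result is that of Sly and Zhang~\cite{SZ}, who weakened
this requirement for the free boundary condition. They prove $O(n\log n)$
mixing under three assumptions: non-reconstruction, the strict
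Kesten--Stigum inequality, and a further \emph{connectivity condition}. The
last requires, among other things, that the root can usually be moved to any
spin while the distant leaves are held fixed. Our second example shows that
it cannot be replaced by connectedness of the chain.

Berger, Kenyon, Mossel and Peres~\cite[Section~2.3]{BKMP} proved a polynomial
upper bound for ergodic dynamics with the free boundary condition, allowing
arbitrary hard constraints. Polynomial lower bounds of large degree are
known for the Ising model at low temperature~\cite{BKMP} and for colourings
with few colours~\cite{GJK,TVVY}. These lower bounds arise because the leaves
carry information about the root, so they hold only where uniqueness fails.

Slow dynamics with no static correlations is familiar from kinetically
constrained models, which Martinelli and Toninelli~\cite{MT} studied on
trees. In those models certain updates are forbidden by decree. Glauber
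dynamics permits every update that leads to a legal configuration, so here
any obstruction must be built into the Gibbs distribution, and this must be
done without destroying uniqueness.

\section{Proof techniques}

Both systems have a spin of very large activity, and uniqueness follows once
we know that the root can be given this spin by changing boundedly many
vertices \emph{simultaneously}. Large activities were used for a similar
purpose by Brightwell and Winkler~\cite{BW}. We design the constraints so
that single-site moves cannot imitate the simultaneous change.

Both lower bounds are conductance bounds. In the first system there is a set
of configurations which the chain can leave only when a subtree of linear
size is in one particular state. In the second, each path in the tree carries
a sign which is unchanged by updates in the interior of the path. This is a
homotopy invariant of the kind used by Wrochna~\cite{Wrochna} for
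reconfiguration problems. We apply recursive majority~\cite{Mossel} to these
signs, and bound the probability that a vertex is pivotal one level at a
time, as in~\cite{BKMP,GJK}.

\section{The problem}

Fix $b\geq2$. Let $T$ be the complete $b$-ary tree of height~$h$, with
root~$r$ and $n$ vertices, so that $b^h\leq n\leq2b^h$. The \emph{depth} of a
vertex is its distance from~$r$, and its \emph{height} is $h$ minus its depth.
We write $T_v$ for the subtree consisting of $v$ and its descendants.

A spin system will be specified by a pair $(H,\lambda)$. Here $H$ is a finite
connected undirected graph, possibly with loops, whose $q$ vertices are
called \emph{spins}. We write $x\sim y$ if the spins $x$ and $y$ are adjacent,
and $\Gamma(x)$ for the set of neighbours of~$x$. One spin~$o$, which has a
loop, has activity $\lambda\geq1$, and all other spins have activity~$1$. A
\emph{configuration} $\sigma$ assigns spins to the vertices of a tree so that
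$\sigma(u)\sim\sigma(v)$ for each edge~$uv$. Its \emph{weight} is
$\lambda^{|\sigma^{-1}(o)|}$. These are nearest-neighbour systems with a
symmetric pair potential, as considered in~\cite{MSW1,SZ}.

Under the \emph{free} boundary condition, $\Omega$ is the set of all
configurations of~$T$. A \emph{fixed} boundary condition $\eta$ gives each
leaf $b$ additional children with prescribed spins, and $\Omega$ is then the
set of configurations of $T$ compatible with these spins. We only consider
those $\eta$ for which $\Omega$ is non-empty. In either case the Gibbs
distribution $\pi$ on $\Omega$ is proportional to the weight.

We say that $(H,\lambda)$ has \emph{uniqueness with rate}~$\epsilon$ if the
infinite $b$-ary tree has only one Gibbs measure and, in addition, the laws
of $\sigma(r)$ under any two boundary conditions are at variation distance
$O(\epsilon^h)$, uniformly in the boundary conditions.

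In one step, Glauber dynamics picks a uniformly random vertex of $T$ and
resamples its spin from $\pi$, conditioned on all other spins. It is
\emph{connected} if any two elements of $\Omega$ are joined by a sequence of
single-site changes within~$\Omega$. In that case it converges to~$\pi$, and
the mixing time $\tmix$ is the least $t$ such that, from every initial state,
the distribution after $t$ steps is within variation distance $1/4$ of~$\pi$.

We prove the following two theorems.

\begin{theorem}\label{thm:fixed}
Let $b\geq2$. There is a graph $H$, and a fixed boundary condition for each
height $h\geq3$, such that the following holds. For every $\epsilon\in(0,1)$
and every sufficiently large~$\lambda$, the system $(H,\lambda)$ has
uniqueness with rate~$\epsilon$, Glauber dynamics under this boundary
condition is connected, and
$$\tmix\geq\tfrac14\,2^{\,n/(2b^2)}.$$
\end{theorem}

\begin{theorem}\label{thm:free}
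Let $b\geq2$. There is a graph $H$ such that the following holds. For every
$\epsilon\in(0,1)$, every $K>0$ and every sufficiently large~$\lambda$, the
system $(H,\lambda)$ has uniqueness with rate~$\epsilon$, Glauber dynamics
under the free boundary condition is connected, and
$$\tmix\geq n^K\quad\text{for all sufficiently large $n$.}$$
\end{theorem}

Neither order of growth can be improved. For Theorem~\ref{thm:free} this is
the upper bound of~\cite{BKMP}. For Theorem~\ref{thm:fixed}, each state has
probability at least $(q\lambda)^{-n}$ and each possible transition has
probability at least $1/(nq\lambda)$. A connected chain therefore has
conductance $2^{-O(n)}$ or more, and mixing time $2^{O(n)}$ by~\cite{SJ}. As
in the conjecture, connectedness refers to the given boundary condition. We
make no claim about systems that are connected under all boundary conditions
at once.

The activity is only a convenience. If $\lambda$ is an integer, replace $o$
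by $\lambda$ copies, adjacent to one another, to themselves and to the other
neighbours of~$o$. Identifying the copies maps the uniform distribution on
homomorphisms to~$\pi$, and maps the new Glauber dynamics to the old one.
Uniqueness and connectedness are preserved and the mixing time does not
decrease. So both theorems hold for uniformly random homomorphisms.

We use the following standard bound~\cite[Theorem~7.4]{LP}.

\begin{proposition}\label{prop:cond}
Let $P$ be the transition matrix of an irreducible aperiodic Markov chain
with stationary distribution~$\pi$. If $0<\pi(S)\leq1/2$ then
$$\tmix\geq\frac{\pi(S)}
{4\sum_{\sigma\in S}\sum_{\sigma'\notin S}\pi(\sigma)P(\sigma,\sigma')}.$$
\end{proposition}

For $S\subseteq\Omega$ and a vertex~$v$, let $S_v$ be the set of
$\sigma\in S$ from which some update at $v$ leads out of~$S$. Each vertex is
picked with probability $1/n$, so for $0<\pi(S)\leq1/2$ the proposition gives
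\begin{equation}\label{eq:cond}
\tmix\geq\frac{n\,\pi(S)}{4\sum_v\pi(S_v)}.
\end{equation}

\section{Bounds on the influence of the boundary}

Let $k\geq1$. Call $o$ \emph{$k$-attracting} if, for every configuration
$\sigma$ of the tree of height~$k$, there is a configuration $\sigma'$ which
has spin $o$ at the root, and which agrees with $\sigma$ on the leaves and on
$\sigma^{-1}(o)$.

Given a boundary condition, let $Z_v(x)$ be the total weight of the
configurations of $T_v$ that are compatible with it and have spin $x$ at~$v$.
When $Z_v(o)>0$, put $R_v(x)=Z_v(x)/Z_v(o)$. For a set $A$ of spins, write
$R_v(A)=\sum_{x\in A}R_v(x)$.

\begin{lemma}\label{lem:unique}
Suppose that $o$ is $k$-attracting, and let $C=q^{2b^k}$ and
$\lambda\geq2C$.
\begin{enumerate}
\item[(a)] Under any boundary condition, each vertex $v$ of height at
least~$k$ satisfies $Z_v(o)>0$ and
$\sum_{x\neq o}R_v(x)\leq2C/\lambda\leq1$.
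\item[(b)] If $\epsilon\in(0,1)$ and also $\lambda\geq3qb2^{b-1}/\epsilon$,
then $(H,\lambda)$ has uniqueness with rate~$\epsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the Gibbs distribution on $T_v$ alone, and condition on the spins at
distance $k$ below~$v$. At most $C$ configurations of the top $k$ levels are
possible. If $\sigma$ is one of them and $\sigma(v)\neq o$, then $\sigma'$ is
another, and its weight is larger by a factor of at least~$\lambda$. So
$\sigma$ has conditional probability at most $1/\lambda$. It follows that
$\sigma(v)\neq o$ with probability at most $C/\lambda\leq1/2$, which
gives~(a).

Now let $v$ have height greater than~$k$, and children $w_1,\ldots,w_b$. For
$x\neq o$,
\begin{equation}\label{eq:rec}
R_v(x)=\frac1\lambda\prod_{i=1}^b
\frac{R_{w_i}(\Gamma(x))}{R_{w_i}(\Gamma(o))}.
\end{equation}
By~(a), and because $o\in\Gamma(o)$, each numerator lies in $[0,2]$ and each
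denominator lies in $[1,2]$. Let $R'$ denote the ratios under a second
boundary condition, and let $\|\cdot\|$ be the $\ell_1$ norm. Replacing $R$
by $R'$ changes the $i$th factor by at most $3\|R_{w_i}-R'_{w_i}\|$, and each
factor is at most~$2$. Hence
$$\|R_v-R'_v\|\leq\frac{3qb2^{b-1}}{\lambda}\max_i\|R_{w_i}-R'_{w_i}\|
\leq\epsilon\max_i\|R_{w_i}-R'_{w_i}\|.$$
At height $k$ we have $\|R_v-R'_v\|\leq2$. So at height $j\geq k$ we have
$\|R_v-R'_v\|\leq2\epsilon^{j-k}$.

Fix a depth~$d$. The probability of a configuration $\sigma$ on the vertices
of depth at most $d$ is proportional to the weight of its part of depth less
than~$d$, multiplied by $\prod_vR_v(\sigma(v))$, where $v$ ranges over the
vertices of depth~$d$. The normalising constant is at least~$1$, because of
the configuration that is $o$ everywhere. This law is therefore a Lipschitz
function of the vectors~$R_v$, and it varies by $O(\epsilon^h)$ as the
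boundary condition varies. The case $d=0$ is the required bound at the root.
Since $d$ is arbitrary, the Gibbs measure is unique.
\end{proof}

The last paragraph of the proof applies equally to the infinite
$(b+1)$-regular tree.

\section{The exponential lower bound}

This section contains the proof of Theorem~\ref{thm:fixed}.

\subsection*{The spin system}

Take a finite $2b$-regular simple graph with no cycle of length less than
five~\cite{ES}, and orient each component along an Euler tour. In the
resulting digraph $D$ every vertex has $b$ out-neighbours. We call the
vertices of $D$ \emph{labels}. The graph $H$ has two kinds of spins.
\begin{itemize}
\item There is a \emph{rigid} spin $(a,s)$ for each label $a$ and each
$s\in\{0,1\}$. It is \emph{ready} if $s=1$ and \emph{unready} if $s=0$.
\item There is a \emph{loose} spin $[X]$ for each set $X$ of at most $b$
labels, and a second loose spin $[X]'$ when $|X|=b$. The spins $[X]$ with
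$|X|=b$ are \emph{locked}. All other loose spins are \emph{open}.
\end{itemize}
The edges of $H$ are as follows.
\begin{enumerate}
\item[(E1)] $(a,s)$ and $(a',s')$ are adjacent if $a\to a'$ is an arc of $D$
and $s\leq s'$.
\item[(E2)] If $a\in X$, then $[X]$ is adjacent to $(a,0)$ and $(a,1)$, and
$[X]'$ is adjacent to $(a,1)$.
\item[(E3)] Two loose spins, equal or not, are adjacent unless both are
locked.
\end{enumerate}
Let $o=[\emptyset]$. Its neighbours are exactly the loose spins.

\begin{observation}\label{obs:common}
Any $b$ spins, not necessarily distinct, have a common loose neighbour. If
all the rigid spins among them are ready, then they have a common open
neighbour.
\end{observation}

\begin{proof}
Let $X$ be the set of labels of the rigid spins among them. If $|X|<b$, then
$[X]$ is open and is adjacent to all $b$ spins. If $|X|=b$, then all $b$
spins are rigid. They are adjacent to~$[X]$, and also to $[X]'$ if they are
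all ready.
\end{proof}

\begin{lemma}\label{lem:attract1}
The spin $o$ is $2$-attracting.
\end{lemma}

\begin{proof}
Take a configuration of the tree of height~$2$. Give each child of the root
that has a rigid spin a common loose neighbour of the spins of its own
children. Give the root spin~$o$, and leave all other spins as they are. All
children of the root now have loose spins, so the result is a configuration,
and no occurrence of $o$ has been removed.
\end{proof}

\subsection*{The boundary condition}

Label the vertices $v$ of the infinite $b$-ary tree from the top down. The
label $\phi(r)$ is arbitrary. If $X_v$ denotes the set of out-neighbours of
$\phi(v)$, then the $b$ children of $v$ receive the $b$ distinct labels
in~$X_v$. The boundary condition gives each vertex $w$ of depth $h+1$ the
spin $\eta(w)=(\phi(w),1)$. The set $\Omega$ is non-empty, since it contains
the configuration $v\mapsto(\phi(v),1)$.

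\begin{lemma}\label{lem:conn1}
Glauber dynamics with boundary condition $\eta$ is connected.
\end{lemma}

\begin{proof}
We transform an arbitrary $\sigma\in\Omega$ into one particular
configuration, in three stages.

{\bf Stage 1:\quad} We make every rigid spin ready. The vertices with unready
spins lie in~$T$ and induce a forest. Orient each edge of this forest as the
corresponding arc of $D$ is oriented. If the forest is non-empty it has a
sink~$v$, with spin $(a,0)$ say. Change this spin to $(a,1)$. This is legal.
A rigid spin next to $v$ whose label is an out-neighbour of $a$ is ready, by
the choice of~$v$. A rigid spin next to $v$ whose label is an in-neighbour of
$a$ is adjacent to $(a,1)$ by~(E1). Every loose neighbour of $(a,0)$ is a
neighbour of $(a,1)$ by~(E2). Repeat until no unready spin remains.

{\bf Stage 2:\quad} Visit the vertices of $T$ in order of increasing depth.
Give each vertex an open spin adjacent to the current spins of its children,
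using Observation~\ref{obs:common}. At a leaf $v$ use $[X_v]'$. Each change is
legal by~(E3), since the parent, if there is one, already has an open spin.

{\bf Stage 3:\quad} All spins in $T$ are now loose. Change the spin of each
non-leaf vertex to~$o$. The resulting configuration does not depend
on~$\sigma$.
\end{proof}

\subsection*{The bottleneck}

Let $h\geq3$. Let $S$ be the set of $\sigma\in\Omega$ in which each vertex
$v\neq r$ has a rigid spin with label~$\phi(v)$, and each vertex of depth~$2$
is unready. The set $S$ contains the configuration $v\mapsto(\phi(v),0)$.
By~(E1), a ready vertex other than the root has only ready descendants in any
$\sigma\in S$. In particular the vertices of depth~$1$ are unready.

\begin{lemma}\label{lem:exit}
If $\sigma\in S$, then $\sigma(r)$ is $(\phi(r),0)$ or~$[X_r]$. If
$\sigma\in S_v$, then $v$ has depth~$2$ and all proper descendants of $v$ are
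ready in~$\sigma$.
\end{lemma}

\begin{proof}
Let $\sigma\in S$ and let $v$ be a vertex of~$T$. The children of $v$ carry
the $b\geq2$ labels in~$X_v$. The graph underlying $D$ has no $4$-cycle, so
$\phi(v)$ is the only label adjacent to all of them. Thus the only candidates
for the spin at $v$ are
$$(\phi(v),0),\qquad(\phi(v),1),\qquad[X_v],\qquad[X_v]',$$
and the second and fourth require all children of $v$ to be ready. This gives
the statement about~$\sigma(r)$. An update at $r$ cannot leave~$S$.

Suppose that $v\neq r$ and that the parent of $v$ has a rigid spin. The label
of the parent is an in-neighbour of~$\phi(v)$, so it does not belong
to~$X_v$. This excludes $[X_v]$ and~$[X_v]'$. The only other possibility is
that $v$ has depth~$1$ and $\sigma(r)=[X_r]$. Then $[X_v]$ is excluded because
both spins are locked, and $[X_v]'$ is excluded because the children of $v$
are unready.

So an update at $v\neq r$ keeps a rigid spin with label $\phi(v)$ at~$v$. It
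leaves $S$ only if $v$ has depth~$2$ and becomes ready. For this, the
children of $v$ must be ready, and hence so must all its proper descendants.
\end{proof}

\subsection*{Completing the proof of Theorem~\ref{thm:fixed}}

Uniqueness with rate $\epsilon$ follows from Lemmas~\ref{lem:unique}
and~\ref{lem:attract1}, and connectedness is Lemma~\ref{lem:conn1}. No
configuration in $S$ uses the spin~$o$. So all configurations in $S$ have the
same probability, and $\pi(S)\leq1/2$ by Lemma~\ref{lem:unique}(a).

Let $v$ have depth~$2$. By Lemma~\ref{lem:exit}, a configuration in $S_v$ is
determined by its restriction to the complement of~$T_v$. Each such
restriction extends to at least $2^{b^{h-2}}$ configurations in~$S$: make
every non-leaf vertex of $T_v$ unready, and decide freely which of the
$b^{h-2}$ leaves of $T_v$ are ready. Hence
$\pi(S_v)\leq2^{-b^{h-2}}\pi(S)$. There are $b^2$ vertices of depth~$2$, and
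$S_v$ is empty for all other vertices. By~(\ref{eq:cond}),
$$\tmix\geq\frac{n}{4b^2}\,2^{b^{h-2}}\geq\tfrac14\,2^{\,n/(2b^2)}.
\eqno\qedsymbol$$

\section{The polynomial lower bound}

This section contains the proof of Theorem~\ref{thm:free}. The letters $H$,
$o$, $q$ and $S$ now refer to a different system.

\subsection*{The spin system}

Let $m=b(b+1)^2$. Let $B$ be a finite simple graph with the following
extension property.
\begin{enumerate}
\item[(EP)] Let $Y$, $Z$ and $W$ be sets of at most $m$ vertices each, with
$Y\cap Z=\emptyset$. Then some vertex outside $W$ is adjacent to every vertex
of $Y$ and to no vertex of~$Z$.
\end{enumerate}
Such a graph exists: a uniformly random graph on $N$ vertices violates (EP)
with probability at most $(N+1)^{3m}(1-4^{-m})^{N-3m}$, which tends to zero
as $N$ grows.

The spins of $H$ are the vertices of~$B$, which we call \emph{points},
together with a \emph{set spin} $[X]$ for each set $X$ of at most $b+1$
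points. The edges of $H$ are as follows.
\begin{enumerate}
\item[(F1)] Two points are adjacent if they are adjacent in~$B$.
\item[(F2)] A point $a$ is adjacent to $[X]$ if $a\in X$.
\item[(F3)] Set spins $[X]$ and $[Y]$, equal or not, are adjacent if no edge
of $B$ has one end in $X$ and the other in~$Y$.
\end{enumerate}
Again let $o=[\emptyset]$. Its neighbours are exactly the set spins. Every
spin is adjacent to at least one set spin.

\begin{lemma}\label{lem:attract2}
The spin $o$ is $5$-attracting.
\end{lemma}

\begin{proof}
Fix a configuration $\sigma$ of the tree of height~$5$. Say that a spin $x$
is \emph{available} at $v$ if some configuration of $T_v$ has spin $x$ at~$v$
and agrees with $\sigma$ on the leaves of $T_v$ and on the vertices of $T_v$
where $\sigma$ is~$o$. Thus $\sigma(v)$ is available at~$v$. If $v$ is not a
leaf and $\sigma(v)\neq o$, then $x$ is available at $v$ as soon as it is
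adjacent to an available spin at each child of~$v$. We must show that $o$ is
available at the root.

Call $v$ a \emph{point vertex} or a \emph{set vertex} according to the type
of~$\sigma(v)$. For a non-leaf vertex~$v$, let $A(v)$ be the set of spins of
its point children, and let $U(v)$ be the union of the sets carried by its
set children. Then $|A(v)|\leq b$ and $|U(v)|\leq b(b+1)$.

{\bf Step 1:\quad} Let $w$ be a non-leaf vertex with $\sigma(w)=[X]\neq o$.
Then $A(w)\subseteq X$, and no edge of $B$ joins $X$ to~$U(w)$. So if $a$ is
any point with no neighbour in~$U(w)$, the spin $[A(w)\cup\{a\}]$ is
available at~$w$.

{\bf Step 2:\quad} Let $v$ be a point vertex of height at least~$2$, and let
$N(v)$ be the union of the sets $U(w)$ over the set children $w$ of~$v$. Then
$|N(v)|\leq b^2(b+1)$. The set carried by such a child contains
$\sigma(v)$, so Step~1 applies to the child. This gives the following rule.
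\begin{enumerate}
\item[$(*)$] Choose an available point $a_w$ at each point child $w$ of~$v$.
If a point $a$ is adjacent to all the $a_w$ and has no neighbour in~$N(v)$,
then $a$ is available at~$v$.
\end{enumerate}
The point $\sigma(v)$ is adjacent to everything in $A(v)$ and, by~(F3), to
nothing in~$N(v)$. So $A(v)$ and $N(v)$ are disjoint. Apply (EP) to these two
sets, and use $(*)$ with $a_w=\sigma(w)$. We find that, for every set $W$ of
at most $m$ points, some point outside $W$ is available at~$v$.

{\bf Step 3:\quad} Let $v$ be a point vertex of height at least~$3$, and let
$Z$ be a set of at most $b(b+1)$ points. Then $|N(v)\cup Z|\leq m$. By Step~2
we can choose an available point $a_w\notin N(v)\cup Z$ at each point
child~$w$. By (EP), some point $a$ is adjacent to all the $a_w$ and to
nothing in $N(v)\cup Z$. By~$(*)$, this point is available at~$v$. So some
point with no neighbour in $Z$ is available at~$v$.

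{\bf Step 4:\quad} Let $v$ have height~$4$. We claim that some set spin is
available at~$v$. This is clear if $v$ is a set vertex. Otherwise use Step~3
to choose, at each point child~$w$, an available point $a_w$ with no
neighbour in~$U(v)$. Let $X$ be the set of these points. Then $[X]$ is
adjacent to each~$a_w$ and to the spin of each set child, so $[X]$ is
available at~$v$.

If $\sigma(r)=o$ there is nothing to prove. Otherwise each child of the root
has an available set spin by Step~4, and so $o$ is available at the root.
\end{proof}

\begin{lemma}\label{lem:conn2}
Glauber dynamics with the free boundary condition is connected.
\end{lemma}

\begin{proof}
The argument is standard; compare~\cite{SZ}. Call $T_v$
\emph{$(x,y)$-striped} if its vertices at even distance from $v$ have
spin~$x$ and the rest have spin~$y$. We claim that, for any $y\sim\sigma(v)$,
updates at proper descendants of $v$ can make $T_v$ $(\sigma(v),y)$-striped.
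By induction on the height, we can make $T_w$ $(\sigma(w),\sigma(v))$-striped
for each child $w$ of~$v$. A vertex of $T_v$ at odd distance from $v$ then
sees only the spin~$\sigma(v)$, so it can be given spin~$y$.

Apply the claim at the root, with $y$ a set spin. Then change the spins at
even depths to~$o$, and finally those at odd depths.
\end{proof}

\subsection*{Signs}

For adjacent spins $x$ and $y$, put $\sg(x,y)=-1$ if both are points, and
$\sg(x,y)=1$ otherwise. A configuration $\sigma$ gives each edge $uv$ of $T$
the sign $\sg(\sigma(u),\sigma(v))$. For any two vertices $u$ and~$v$, let
$\xi(u,v)$ be the product of the signs on the path between them. Note that
$\xi(u,v)\,\xi(v,w)=\xi(u,w)$ for all $u$, $v$ and~$w$.

\begin{lemma}\label{lem:invariant}
An update at a vertex other than $u$ and $v$ does not change $\xi(u,v)$.
\end{lemma}

\begin{proof}
We may assume that the updated vertex is in the interior of the path. Suppose
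that its spin changes from $x$ to~$x'$, and that its two neighbours on the
path have spins $y$ and~$y'$. We need the closed walk $x,y,x',y'$ in $H$ to
have an even number of negative edges. This can fail only if two consecutive
terms of the walk are points $a\sim a'$ and the other two are set spins
$[X]\sim[X']$, with $a\in X$ and $a'\in X'$. But (F3) forbids this.
\end{proof}

Let $C$ be the constant of Lemma~\ref{lem:unique} for $k=5$. From now on
$\lambda\geq2C$. Put
$$\delta=q\,(4C/\lambda)^b,$$
which tends to zero as $\lambda$ grows.

\begin{lemma}\label{lem:rare}
\begin{enumerate}
\item[(a)] Let $w\neq r$ have height at least~$6$. Conditioned on any spins
outside~$T_w$, the edge from $w$ to its parent is negative with probability
at most~$\delta$.
\item[(b)] There is a constant $c>0$, independent of~$h$, such that for
$h\geq8$ every configuration of the root and its children has probability at
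least~$c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w$ have height at least~$6$, and apply Lemma~\ref{lem:unique}(a) to the
children of $w$ in~(\ref{eq:rec}). A set spin $y$ is adjacent to~$o$ and a
point $a$ is not, so
\begin{equation}\label{eq:ratios}
R_w(y)\geq\frac{2^{-b}}{\lambda}\qquad\text{and}\qquad
R_w(a)\leq\frac1\lambda\left(\frac{2C}{\lambda}\right)^{b}.
\end{equation}
If the parent of $w$ has spin~$x$, then the conditional law of $\sigma(w)$ is
proportional to $R_w$ on~$\Gamma(x)$. The set $\Gamma(x)$ contains a set spin
and at most $q$ points. By~(\ref{eq:ratios}), $\sigma(w)$ is a point with
probability at most~$\delta$. This proves~(a).

If $w$ has height at least~$7$, then the first bound in~(\ref{eq:ratios})
holds at its children. Every spin is adjacent to a set spin, so
(\ref{eq:rec}) gives $R_w(x)\geq c_0$ for all~$x$, where
$c_0=\lambda^{-1}(2^{b+1}\lambda)^{-b}$. Also $\sum_xR_w(x)\leq2$. Taking $w$
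to range over the children of the root, we obtain~(b) with
$c=c_0^b/(q\lambda2^b)$.
\end{proof}

\subsection*{The bottleneck}

Assume that $h\geq8$ and $\delta\leq1/147$, and let
$j=\lfloor(h-7)/2\rfloor$. Mark two children $v_1$ and $v_2$ of the root, and
give them rank~$j$. Whenever a marked vertex has rank $i>0$, mark three of
its $b^2$ grandchildren and give them rank $i-1$. The $2\cdot3^j$ marked
vertices of rank~$0$ are called \emph{terminals}. They have height at
least~$6$.

Define $M(v)\in\{1,-1\}$ for marked vertices $v$ as follows. If $v$ is a
terminal then $M(v)=1$. Otherwise each of the three marked grandchildren $w$
of $v$ casts the \emph{vote} $\xi(v,w)M(w)$, and $M(v)$ is the majority vote.
Thus $M(v)$ depends only on the spins in~$T_v$. Let
$$F=\xi(v_1,v_2)\,M(v_1)\,M(v_2)\qquad\text{and}\qquad
S=\{\sigma\in\Omega: F(\sigma)=-1\}.$$

\begin{lemma}\label{lem:error}
Let $v$ be marked. Conditioned on $\sigma(v)$ and on the spins outside~$T_v$,
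we have $M(v)=-1$ with probability at most~$7\delta$. Consequently
$c/2\leq\pi(S)\leq1/2$.
\end{lemma}

\begin{proof}
We use induction on the rank, the case of rank~$0$ being trivial. The paths
from $v$ to its marked grandchildren contain at most six edges. If
$M(v)=-1$, then either one of these edges is negative, or $M(w)=-1$ for two
of the three marked grandchildren~$w$. Given the spins at these
grandchildren, the values $M(w)$ are independent. By Lemma~\ref{lem:rare}(a),
the probability is at most $6\delta+3(7\delta)^2\leq7\delta$.

If $F=-1$, then one of the edges $rv_1$ and $rv_2$ is negative, or one of
$M(v_1)$ and $M(v_2)$ equals~$-1$. So $\pi(S)\leq16\delta\leq1/2$. For the
lower bound, choose adjacent points $a$ and~$a'$. With probability at
least~$c$, the root has spin~$a$, the vertex $v_1$ has spin~$a'$, and the
other children of the root have spin~$[\{a\}]$. Then $\xi(v_1,v_2)=-1$, and
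$M(v_1)=M(v_2)=1$ with conditional probability at least $1-14\delta\geq1/2$.
\end{proof}

\begin{lemma}\label{lem:pivot}
If $\ell$ is not a terminal then $S_\ell$ is empty. If $\ell$ is a terminal
then $\pi(S_\ell)\leq(18\delta)^j$.
\end{lemma}

\begin{proof}
Majority commutes with a change of sign. Hence, for any vertex~$u$ and any
marked~$v$, the product $\xi(u,v)M(v)$ is the recursive majority of the values
$\xi(u,\ell)$, taken over the terminals $\ell$ in~$T_v$. Moreover
\begin{equation}\label{eq:F}
F=\bigl(\xi(u,v_1)M(v_1)\bigr)\bigl(\xi(u,v_2)M(v_2)\bigr).
\end{equation}
Taking $u$ to be a terminal, we see that $F$ is a function of the signs of
paths between terminals. By Lemma~\ref{lem:invariant}, only an update at a
terminal can change~$F$.

Now take $u=r$ in~(\ref{eq:F}), and consider an update at a terminal~$\ell$.
It leaves $\xi(r,\ell')$ unchanged for every other terminal~$\ell'$. For each
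of the $j$ marked proper ancestors $v$ of~$\ell$, let $v^*$ be the marked
grandchild of $v$ whose subtree contains~$\ell$. Let $E_v$ be the event that
the other two marked grandchildren of $v$ cast different votes. The update
can change $F$ only if all $j$ events $E_v$ occur.

If $E_v$ occurs, then one of at most four edges below $v$ is negative, or
$M(w)=-1$ for one of two marked grandchildren~$w$. By
Lemmas~\ref{lem:rare}(a) and~\ref{lem:error}, $E_v$ has probability at most
$4\delta+14\delta=18\delta$, conditioned on $\sigma(v)$ and on the spins
outside~$T_v$. The event $E_v$ is determined by the spins outside~$T_{v^*}$.
So we may condition on these events in turn, from the top down, and the
probability that all of them occur is at most $(18\delta)^j$.
\end{proof}

\subsection*{Completing the proof of Theorem~\ref{thm:free}}

Uniqueness with rate $\epsilon$ follows from Lemmas~\ref{lem:unique}
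and~\ref{lem:attract2}, and connectedness is Lemma~\ref{lem:conn2}. Take
$\lambda$ so large that, in addition to the earlier requirements,
$54\delta\leq b^{-2K}$. Inequality~(\ref{eq:cond}) and
Lemmas~\ref{lem:error} and~\ref{lem:pivot} give
$$\tmix\geq\frac{n\,(c/2)}{4\cdot2\cdot3^j(18\delta)^j}
=\frac{c\,n}{16}\,(54\delta)^{-j}
\geq\frac{c\,n}{16}\,b^{K(h-8)}
\geq\frac{c\,n}{16}\left(\frac{n}{2b^8}\right)^{K}.$$
This exceeds $n^K$ when $n$ is large.\qed

\medskip

Finally, we relate this example to the theorem of Sly and Zhang~\cite{SZ},
which is stated for stationary tree-indexed Markov chains. Let $R^*$ be the
common limit of the vectors $R_v$ as the height of $v$ grows, and let
$Q(x,y)=R^*(y)/R^*(\Gamma(x))$ for $y\sim x$. The kernel $Q$ is reversible,
and the stationary chain that it generates on $T$ differs from $\pi$ only in
the activities at the root and at the leaves. In the proof above, this
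affects nothing except the value of~$c$. From any spin, two steps of $Q$ lead
to $o$ with probability at least $1-\delta-2C/\lambda$. So, for
large~$\lambda$, every non-trivial eigenvalue $\theta$ of $Q$ satisfies
$b\theta^2<1$. Non-reconstruction holds because of uniqueness. Thus every
hypothesis of their theorem holds apart from the connectivity condition, the
dynamics is connected, and the conclusion fails.

\end{document}
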